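# COMMUTING BLOCK TOEPLITZ OPERATORS AND ALGEBRAIC CURVES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We show that in the matrix form of the Brown–Halmos theorem on commuting Toeplitz operators, straight lines are replaced by algebraic curves. The spectrum of every normal Toeplitz operator with a bounded $n\times n$ symbol lies on a real algebraic curve of degree $n$, and we determine exactly which irreducible curves occur. For a nonsingular curve of degree $n$ we parametrize all the operators with infinite spectrum by free data and identify each of them up to unitary equivalence.

## 1. INTRODUCTION

Write $D$ for the unit disk, $d\sigma$ for normalized arc length on $\partial D$, and $P$ for the orthogonal projection of $L^2(\mathbb C^n)$ onto the Hardy space $H^2(\mathbb C^n)$. A matrix function $F\in L^\infty_{n\times n}$ with Fourier coefficients $F_k$ defines the block Toeplitz operator $T_Fu=P(Fu)$, whose matrix is $(F_{i-j})_{i,j\ge0}$. Points of $\partial D$ are called $t$, and $F(z)$ is the harmonic extension of $F$ at $z\in D$. Put $K_w(t)=(1-\bar wt)^{-1}$ and $k_w=(1-|w|^2)^{1/2}K_w$. We also regard $K_w$ as the operator $v\mapsto K_wv$ from $\mathbb C^n$ to $H^2(\mathbb C^n)$, so that $K_w^*$ is evaluation at $w$.

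Brown and Halmos [3] found all commuting pairs of scalar Toeplitz operators: both symbols are analytic, or both are co-analytic, or the pair of symbols takes its values on a straight line. Consequently a normal scalar Toeplitz operator is $aT_h+b$ with $h$ real. Its spectrum is a segment, and its unitary type is known from the work of Ismagilov [10] and Rosenblum [14]. Gorkin and Zheng [7] showed that the same three cases, on each support set, govern compact commutators.

For matrix symbols, Gu and Zheng [9] obtained criteria for a commutator to be zero or compact, and Gu, Hendricks and Rutherford [8] gave a further criterion for normality. These criteria couple a condition on Fourier coefficients with the quadratic equation $FG=GF$. They test a given pair, but they do not say what the solutions are. In the block version of Halmos's subnormality problem ([5], [1]), normality likewise appears as a final conclusion. We know of no earlier result on the shape of the spectrum of a normal block Toeplitz operator. It need not consist of segments. If $h\in L^\infty$ is real, $a$ is invertible in $H^\infty$, and

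$$F=\begin{bmatrix}h&\bar a\\ a&0\end{bmatrix},\tag{1}$$

then $T_FT_{F^{-1}}=I$. So $T_{F+iF^{-1}}$ is normal and its spectrum lies on a hyperbola.

The question we consider is what takes the place of the Brown–Halmos list. We show first that if $T_F$ and $T_G$ commute, then each joint eigenvalue of $F(t),G(t)$ is integral over $H^\infty$, or is integral over $\overline{H^\infty}$, or lies on a fixed algebraic curve of degree at most $n$; see Theorem 3.

For a normal operator $T$ with $n\times n$ symbol the curve is always present. There is a real polynomial $p$ of degree $n$ with

$$p(\operatorname{Re}T,\operatorname{Im}T)=0.$$

An irreducible curve of degree $d$ carries infinitely many spectral points of some such $T$ if and only if it is real, $d\le n$, and its normalization has $d$ distinct real points at infinity; see Theorems 6 and 14. Thus every hyperbola occurs, while no ellipse or parabola occurs for any $n$.

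Our main result, Theorem 15, lists all these operators for a nonsingular curve of degree $n$. Such a curve has $n$ unbounded real branches $\gamma_1,\dots,\gamma_n:\mathbb R\to\mathbb C$ and possibly some ovals. The free data are $n$ arbitrary real functions $h_j\in L^\infty$, one arbitrary measurable set $E_l\subset\partial D$ for each oval, and a point of a real torus of dimension $(n-1)(n-2)/2$. The operator is unitarily equivalent to

$$\bigoplus_j\gamma_j(T_{h_j})\ \oplus\ \bigoplus_l N_l^{(d(E_l))},$$

where $N_l$ is multiplication by the complex coordinate on $L^2$ of the $l$-th oval and the multiplicity $d(E_l)$ counts the arcs of $E_l$. For $n=1$ this is the Brown–Halmos description. The ovals have no scalar analogue: they can belong to the spectrum although the symbol has no eigenvalues on them. Finally, Theorem 17 shows that the symbol of an essentially normal operator satisfies an equation of degree $n$ on each support set.

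The results parallel the theory of commuting differential operators due to Burchnall and Chaundy [4] and Krichever [11], and Section 4 borrows the Baker–Akhiezer functions of that theory. The determinant argument of Section 3 is modelled on Livšic's Cayley–Hamilton theorem [12], and (4) is a refactorization identity of the kind used in [13]. The passage between determinantal representations and line bundles follows Vinnikov [16]. Standard facts about Riemann surfaces are in [6]. We do not obtain a free parametrization of general commuting pairs, or of normal operators whose curve is singular, reducible or multiple. Theorems 3, 6, 14 and 17 have no such restriction.

## 2. A necessary condition for commutativity

In this section we prove the three-way alternative for an arbitrary commuting pair.

For a bounded operator $B=(B_{ij})$ on $H^2(\mathbb C^n)$, put $\hat B(z,w)=(1-\bar wz)K_z^*BK_w$. The *mixed part* of $B$ is

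$$\hat B(z,w)-\hat B(z,0)-\hat B(0,w)+\hat B(0,0)=\sum_{i,j\ge1}(B_{ij}-B_{i-1,j-1})z^i\bar w^j .$$

It vanishes exactly when $B$ is Toeplitz. Let $F_+(z)=\sum_{k\ge1}F_kz^k$ and $F_-(w)=\sum_{k\ge1}F_{-k}\bar w^k$. Then $\hat T_F=F_+(z)+F_0+F_-(w)$, and matrix multiplication shows that

$$\text{the mixed part of }T_GT_F\text{ is }G_+(z)F_-(w).\tag{2}$$

The following is a form of the criterion in [9].

**Lemma 1.** *$T_F$ and $T_G$ commute if and only if $FG=GF$ and $G_iF_{-j}=F_iG_{-j}$ for all $i,j\ge1$.*

*Proof.* By (2), the second condition says that $T_GT_F-T_FT_G$ is Toeplitz. Along each diagonal, the entries of this commutator tend to the corresponding Fourier coefficient of $GF-FG$. ∎

Suppose that $T_F$ and $T_G$ commute. Let $\mathcal L\subset\mathbb C^{2n}$ be spanned by the vectors $(F_{-j}v,G_{-j}v)$, $j\ge1$. Choose an injective matrix $J_-$ with range $\mathcal L$ and a surjective matrix $J_+$ with kernel $\mathcal L$. For $x=(\lambda,\mu)\in\mathbb C^2$ set

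$$d_1=\begin{bmatrix}\lambda-F\\ \mu-G\end{bmatrix},\qquad d_2=\begin{bmatrix}\mu-G&F-\lambda\end{bmatrix},\qquad L_+=J_+d_1,\qquad L_-=d_2J_- .$$

By Lemma 1, $d_2d_1=0$, $L_+$ is analytic in $D$, and $L_-$ is co-analytic. Passing to $F^*,G^*$ and taking adjoints interchanges the roles of $L_+$ and $L_-$.

**Lemma 2.** *If $|\lambda|>\|F\|_\infty$ or $|\mu|>\|G\|_\infty$, then the ranks of $L_\pm(w,x)$ do not depend on $w\in D$.*

*Proof.* It is enough to treat $L_-$. Let $L_-(w,x)v=0$. Then $T_{d_2}K_wJ_-v=0$. One of the commuting operators $\lambda-T_F$, $\mu-T_G$ is invertible, so $K_wJ_-v=T_{d_1}u$ for some $u\in H^2(\mathbb C^n)$. Applying $J_+$ gives $L_+u=0$. Hence $d_1u=J_-y$ for an $L^2$ function $y$, with $L_-y=0$ and $Py=K_wv$. The function

$$(1-\bar wt)y=v+(\bar t-\bar w)\,t\,(y-Py)$$

is co-analytic, equals $v$ at $w$, and is annihilated by $L_-$ throughout $D$. So every null vector at $w$ extends to a continuous field of null vectors. The nullity is therefore lower as well as upper semicontinuous. ∎

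**Theorem 3.** *Suppose that $T_F$ and $T_G$ commute, where $F,G\in L^\infty_{n\times n}$. There are a nonzero $p\in\mathbb C[\lambda,\mu]$ of degree at most $n$ and monic polynomials $q_+,q_-$ with coefficients in $H^\infty$ such that, for almost every $t$, each joint eigenvalue $(\lambda,\mu)$ of $F(t),G(t)$ satisfies one of the following:*

*(i) $\lambda$ and $\mu$ are roots of $q_+(t,\cdot)$;*

*(ii) $\bar\lambda$ and $\bar\mu$ are roots of $q_-(t,\cdot)$;*

*(iii) $p(\lambda,\mu)=0$.*

*Proof.* Let $\mathbb K$ be the quotient field of $H^\infty$. Over its algebraic closure, let $Z_+$ be the set of $x$ where $L_+$ has less than its maximal rank. This is a proper algebraic set defined over $\mathbb K$. So it is the disjoint union of a finite set $Y$ and a possibly empty curve $p=0$. Here $p\in\mathbb K[\lambda,\mu]$ is square-free, has one coefficient equal to $1$, and divides a nonzero minor of $L_+$. Thus $\deg p\le n$. The coordinates of the points of $Y$ are exactly the roots of a monic polynomial $q_+$ over $\mathbb K$.

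By elimination of quantifiers, this description amounts to finitely many polynomial equations and inequations in the coefficients of $L_+$, $p$ and $q_+$. A nonzero element of $\mathbb K$ has discrete zeros and poles and has nonzero boundary values almost everywhere. So the description remains true after evaluation at any $z\in D$ outside a discrete set, and at almost every $t$.

By Lemma 2, the part of $Z_+(z)$ outside a fixed bidisk is independent of $z$. Hence $p$ has constant coefficients, and the sets $Y(z)$ are uniformly bounded. The coefficients of $q_+$ are therefore in $H^\infty$. The same argument describes the corresponding set $Z_-(t)$ for $L_-$ and produces $q_-$.

Fix $t$ outside the exceptional null sets. If $x$ is not a joint eigenvalue, some linear combination of $\lambda-F(t)$ and $\mu-G(t)$ is invertible. Then $d_1$ is injective with range $\ker d_2$, and

$$J_-^{-1}d_1:\ker L_+(t,x)\longrightarrow\ker L_-(t,x)\tag{3}$$

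is an isomorphism. Thus $Z_+(t)$ and $Z_-(t)$ differ by a finite set and contain the same curve.

Suppose that a joint eigenvalue $x_0$ belongs to neither set. Near $x_0$, (3) is a map between holomorphic vector bundles of equal rank, invertible away from $x_0$. Its determinant cannot have an isolated zero in $\mathbb C^2$, so it is invertible at $x_0$ too. But it annihilates the joint eigenvector. This contradiction proves the theorem. ∎

## 3. The curve of a normal operator

In this section we show that a normal block Toeplitz operator satisfies an algebraic equation. From now on $\Phi=F+iG$ with $F,G$ Hermitian, so $T_\Phi$ is normal exactly when $T_F$ and $T_G$ commute. We identify $(\lambda,\mu)\in\mathbb R^2$ with $\lambda+i\mu$. A *rotation* replaces $\Phi$ by $e^{i\theta}\Phi$ and turns the pairs $(F,G)$ and $(\lambda,\mu)$ accordingly.

Call an irreducible curve of degree $d$ in $\mathbb C^2$ *admissible* if it has a real equation and its compact normalization has $d$ distinct points at infinity, all real. Any irreducible real curve with $d$ distinct real asymptotic directions is admissible.

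**Lemma 4.** *Let $\mathcal L$ be a subspace of $\mathbb C^n\oplus\mathbb C^n$ with $\langle a,b'\rangle=\langle b,a'\rangle$ for all $(a,b),(a',b')\in\mathcal L$. After any rotation, with finitely many exceptions, $\mathcal L$ lies in the graph of a Hermitian matrix $A$.*

*Proof.* On $\mathcal L$ we have $\|a+ib\|=\|a-ib\|$, so $U(a+ib)=a-ib$ for some unitary $U$. A rotation multiplies $U$ by $e^{-2i\theta}$. When $I+U$ is invertible, take $A=i(I+U)^{-1}(U-I)$. ∎

**Lemma 5.** *Let $F,G,A$ be Hermitian matrices with $FG=GF$. Put $\Gamma=G-AF$ and $p=\det(\mu-\lambda A-\Gamma)$. Then $p=\det(\mu-\lambda A-\Gamma^*)$, $p$ is real, $p(F,G)=0$, and every irreducible component of $p=0$ is admissible.*

*Proof.* Since $\lambda A+\Gamma=G+A(\lambda-F)$,

$$(\lambda-F)(\lambda A+\Gamma)=(\lambda A+\Gamma^*)(\lambda-F).\tag{4}$$

This gives the first two assertions. At a joint eigenvalue, $\mu-\lambda A-\Gamma$ annihilates the joint eigenvector, so $p(F,G)=0$.

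For real $|\lambda|>\|F\|$, (4) says that $\lambda A+\Gamma$ is self-adjoint with respect to a definite form. So $p(\lambda,\cdot)$ has only real roots. An irreducible factor of degree $d$ can be taken monic of degree $d$ in $\mu$, and it therefore has real coefficients. On its normalization, $\lambda$ has degree $d$, its poles are the points at infinity, and all preimages of large real numbers are real. Hence each pole is real. Each pole is also simple, because near a multiple pole the large real values of at least one sign have nonreal preimages. ∎

**Theorem 6.** *Let $\Phi\in L^\infty_{n\times n}$ and let $T_\Phi$ be normal. After a rotation there is a Hermitian matrix $A$ with $\Gamma=G-AF\in H^\infty_{n\times n}$. The polynomial*

$$p(\lambda,\mu)=\det(\mu-\lambda A-\Gamma(w)^*)$$

*is independent of $w$, is real of degree $n$, and has only admissible components. Moreover $p(T_F,T_G)=0$.*

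*Proof.* By Lemma 1, the subspace $\mathcal L$ of Section 2 satisfies the hypothesis of Lemma 4, which supplies $A$. By Lemma 5, the coefficients of $\det(\mu-\lambda A-\Gamma)$ are real functions in $H^\infty$. They are therefore constant, and Lemma 5 gives the stated properties of $p$. Since $G-FA=\Gamma^*$ is co-analytic,

$$T_GK_w-T_FK_wA=K_w\Gamma(w)^*.\tag{5}$$

Let $\lambda,\mu$ act on $H^2(\mathbb C^n)$ as $T_F,T_G$. Then (5) says that the matrix $\mu-\lambda A-\Gamma(w)^*$ annihilates the row formed by the $n$ columns of $K_w$. Multiplying by the adjugate gives $p(T_F,T_G)K_w=0$. The ranges of the $K_w$ span $H^2(\mathbb C^n)$. ∎

## 4. Construction of normal block Toeplitz operators

In this section we build normal operators from an admissible curve of degree $n$, which may be singular.

Let $X$ be its compact normalization, $g$ the genus, $\tau$ the conjugation and $X_{\mathbb R}$ its fixed set. For functions and differentials write $f^\#=\overline{\tau^*f}$, and call $f$ real if $f^\#=f$. After a rotation, $\lambda$ has simple poles at the real points $\infty_1,\dots,\infty_n$, and $\mu=a_k\lambda+b_k+O(1/\lambda)$ at $\infty_k$. Let $X^0$ be the complement of these points.

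The set $X_{\mathbb R}\cap X^0$ consists of $n$ open arcs $X_j$, the *branches*, and circles $O_1,\dots,O_m$, the *ovals*. Fix a real-analytic coordinate $y$ mapping each branch onto $\mathbb R$ and each oval onto $\mathbb R/\mathbb Z$, and extend it holomorphically nearby. Let $\gamma_j(y)$ be the value of $\lambda+i\mu$ at the point of $X_j$ with coordinate $y$. Let $c_j\in X_j$ be the point $y=0$. Put $\nu=dy/y$ near the branches and $\nu=dy$ near the ovals.

Call a divisor $\Delta$ disjoint from $X_{\mathbb R}$ *balanced* if there is a real meromorphic differential $\omega$ such that

$$\operatorname{div}\omega=\Delta+\tau\Delta-\sum_jc_j-\sum_k\infty_k$$

and $\rho=\omega/\nu$ is positive on all branches and ovals. Then $\deg\Delta=g-1+n$.

**Lemma 7.** *The linear equivalence classes of balanced divisors form a real torus $\mathcal T$ of dimension $g$. The residues of $\omega$ at the points $\infty_k$ are negative.*

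*Proof.* Consider the line bundle of differentials with at most simple poles at the $c_j$ and $\infty_k$. Its real part is oriented by $\nu$ over the branches and ovals. On both sides of $\infty_k$ this is the orientation given by $d\lambda/\lambda$, since both forms are positive on vectors pointing towards $\infty_k$. This proves the assertion about residues and shows that the orientation extends to $X_{\mathbb R}$.

By Riemann–Roch, the real meromorphic functions without poles on $X_{\mathbb R}$ separate its points. The real meromorphic sections without poles there have no common zero on $X_{\mathbb R}$. By Stone–Weierstrass, one such section is positive. Hence balanced divisors exist.

If $\Delta,\Delta'$ are balanced, then $\omega/\omega'>0$ on $X_{\mathbb R}$. By Witt's theorem [17], a real meromorphic function that is nonnegative on $X_{\mathbb R}$ is a sum of two real squares. So $\omega/\omega'=qq^\#$ for some meromorphic $q$. The divisor $\Delta-\Delta'-\operatorname{div}q$ changes sign under $\tau$, and hence equals $Z-\tau Z$ for some $Z$. Adding a multiple of a real point makes $\deg Z=0$. Conversely, every divisor $\Delta+Z-\tau Z$ is balanced. So $\mathcal T$ is a coset of $(1-\tau)\operatorname{Jac}X$, which is a torus of dimension $g$ because $\tau$ acts antiholomorphically. ∎

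Now fix a balanced $\Delta$, real functions $h_1,\dots,h_n\in L^\infty$, and measurable sets $E_1,\dots,E_m\subset\partial D$. Choose compact arcs $I_j\subset X_j$ whose coordinate intervals contain $0$ and the essential range of $h_j$. Let $\Sigma$ be the union of these arcs and the ovals. Its complement is connected, since $X\setminus X_{\mathbb R}$ has at most two components and they are joined at $\infty_1$. Let $\mathcal N$ be a thin symmetric neighborhood of $\Sigma$ made of disks and annuli. We write $\oint$ for $(2\pi i)^{-1}\int_{\partial\mathcal N}$.

Off $\Sigma$, let $\psi(t,y)$ be the principal value of $\log(1-h_j(t)/y)$ near $I_j$. Near $O_l$ let it be $\pm i\pi1_{E_l}(t)$ for $\pm\operatorname{Im}y>0$. Define

$$\phi_w(y)=\exp\Big(\frac12\int\frac{\bar t+\bar w}{\bar t-\bar w}\,\psi(t,y)\,d\sigma(t)\Big).$$

Near $I_j$ we have Rosenblum's formula [14]

$$(1-\bar wz)\langle(y-T_{h_j})^{-1}K_w,K_z\rangle=\frac1{y\,\phi_w\phi_z^\#}.\tag{6}$$

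Indeed, for large real $y$, the function $o(z)=\phi_z^\#(y)$ is outer with $|o|^2=1-h_j/y$, and $T_{|o|^2}^{-1}=T_{1/o}T_{1/\bar o}$. Analytic continuation in $y$ gives (6).

For an oval put $\theta_l(z)=\frac\pi2\int_{E_l}\frac{t+z}{t-z}\,d\sigma(t)$. On its two sides $\phi_w\phi_z^\#=\exp(\pm i(\theta_l(z)+\overline{\theta_l(w)}))$. Let

$$\kappa^l(z,w)=\frac{\sin(\theta_l(z)+\overline{\theta_l(w)})}{\pi(1-\bar wz)}.$$

The function $e^{2i\theta_l}$ has nonnegative imaginary part and real boundary values, which are negative exactly on $E_l$. Its Cayley transform $\Theta$ is inner, and $\kappa^l$ equals $(1-\Theta(z)\overline{\Theta(w)})/(1-\bar wz)$ up to a factor $f(z)\overline{f(w)}$ with $f$ zero-free. So $\kappa^l$ is the reproducing kernel of a Hilbert space $\mathcal K_l$ of dimension $\deg\Theta$.

The function $\Theta$ is rational exactly when $E_l$ is essentially a finite union of arcs. Thus $\dim\mathcal K_l=d(E_l)$, where $d(E)$ is $0$ if $1_E$ is constant, is the least number of arcs forming $E$ up to a null set if there is such a number, and is $\infty$ otherwise.

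Set

$$\mathcal H=\bigoplus_{j=1}^nH^2\oplus\bigoplus_{l=1}^mL^2(O_l,dy)\otimes\mathcal K_l .$$

For $f\in C(\Sigma)$, let $\Lambda(f)$ act as $f(T_{h_j})$ on the $j$-th summand, with $f$ read in the coordinate $y$, and as multiplication by $f$ on the oval summands. Let $\kappa_w\in\mathcal H$ have the components $K_w$ and $1\otimes\kappa^l(\cdot,w)$. The vectors $\Lambda(f)\kappa_w$ span $\mathcal H$. For $f$ holomorphic on $\overline{\mathcal N}$, (6) and the jumps across the ovals give

$$(1-\bar wz)\langle\Lambda(f)\kappa_w,\kappa_z\rangle=\oint\frac{f\,\nu}{\phi_w\phi_z^\#}.\tag{7}$$

Let $V_w$ consist of the meromorphic functions $s$ on $X\setminus\Sigma$ such that $\operatorname{div}s\ge-\Delta$ and $\phi_ws$ extends holomorphically across $\Sigma$. Since $\phi_w$ has a single-valued logarithm, these are the sections of a line bundle of degree $g-1+n$. Hence $\dim V_w\ge n$. By Lemma 7, $\omega=r^2\,d\lambda/\lambda$ near $\infty_k$, with $r$ holomorphic and real and $r(\infty_k)>0$. Put

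$$\varepsilon s=\big((rs)(\infty_k)\big)_{k=1}^n,\qquad W_ws=\Lambda(\rho^{1/2}\phi_ws)\kappa_w .$$

For $s\in V_w$, $s'\in V_z$ and a polynomial $f(\lambda,\mu)$, (7) and the residue theorem yield

$$(1-\bar wz)\langle\Lambda(f)W_ws,W_zs'\rangle=\oint fss'^\#\omega=-\sum_k\operatorname{res}_{\infty_k}fss'^\#\omega .\tag{8}$$

For $f=1$ the right side is $\langle\varepsilon s,\varepsilon s'\rangle$.

**Lemma 8.** *The map $\varepsilon:V_w\to\mathbb C^n$ is bijective, and the sections in $V_w$ have no common zero.*

*Proof.* If $\varepsilon s=0$, then $W_ws=0$ by (8), and $\lambda s\in V_w$. Since $W_w(\lambda s)=\Lambda(\lambda)W_ws=0$, we get $\varepsilon(\lambda s)=0$. By repetition, $s$ vanishes to infinite order at infinity, so $s=0$. Thus $\varepsilon$ is bijective.

If a section $s$ vanishes on the divisor $\lambda=\lambda_0$, then $s/(\lambda-\lambda_0)\in\ker\varepsilon$. Restriction to this divisor of degree $n$ is therefore injective, hence surjective. ∎

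Write $s_{w,v}=\varepsilon^{-1}v\in V_w$. By (8), the rule $K_wv\mapsto W_ws_{w,v}$ extends to an isometry $W:H^2(\mathbb C^n)\to\mathcal H$. Define

$$T(h,E,\Delta)=W^*\Lambda(\lambda+i\mu)W .$$

Enlarging the arcs $I_j$ does not affect this operator. Replacing $\Delta$ by $\Delta+\operatorname{div}q$ replaces $s,\omega$ by $s/q,\ qq^\#\omega$. By (8), this only conjugates the operator by a constant diagonal unitary matrix.

**Proposition 9.** *$T(h,E,\Delta)$ is a normal block Toeplitz operator $T_\Phi$. For almost every $t$, the eigenvalues of $\Phi(t)$ are $\gamma_j(h_j(t))$, $1\le j\le n$. If the curve is nonsingular, then $W$ is unitary.*

*Proof.* Expand $rs_{w,v}$ at $\infty_k$ as the $k$-th entry of

$$v+\alpha(w)v/\lambda+\alpha'(w)v/\lambda^2+\cdots,$$

and let $A=\operatorname{diag}(a_k)$. By (8), the kernels $\hat B(z,w)$ of $B=W^*\Lambda(f)W$ for $f=\lambda,\mu,\lambda^2$ are, respectively,

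$$\alpha(w)+\alpha(z)^*,\qquad \operatorname{diag}(b_k)+A\alpha(w)+\alpha(z)^*A,\qquad \alpha'(w)+\alpha(z)^*\alpha(w)+\alpha'(z)^* .$$

The first two operators have no mixed part, so they are self-adjoint Toeplitz operators $T_F$ and $T_G$. By (2), the third has the same mixed part as $T_F^2$. Hence

$$B_0=W^*\Lambda(\lambda)(I-WW^*)\Lambda(\lambda)W$$

is Toeplitz. We will show that its symbol is zero.

For almost every $t$, the following hold as $w\to t$ radially:

- $\|(T_{h_j}-h_j(t))k_w\|\to0$ for each $j$;
- each $\theta_l(w)$ has a finite limit, with real part $0$ or $\pi/2$;
- $\phi_w$ converges locally uniformly off $\Sigma$ to a zero-free function $\phi_t$.

For the last statement, note that $\log\phi_w$ is an $H^2$ function of $\bar w$ with values in $L^2$ of any contour around $I_j$. Fix such a $t$, and define $V_t$ using $\phi_t$. We have $\phi_t\phi_t^\#=1-h_j(t)/y$ near $I_j$, and this product is a constant $\pm1$ near each oval. So for $s\in V_t$ the residue theorem gives

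$$\|\varepsilon s\|^2=\sum_j\big(\rho\,|\phi_ts|^2\big)\Big|_{X_j,\ y=h_j(t)} .$$

As in Lemma 8, it follows that $\varepsilon$ is injective on $V_t$.

We claim that the functions $s_{w,v}$, $\|v\|\le1$, stay bounded on $\partial\mathcal N$ as $w\to t$. Otherwise, along a sequence, there are $s\in V_w$ with $\max_{\partial\mathcal N}|s|=1$ and $\varepsilon s\to0$. Apply the maximum principle to $\phi_ws$ inside $\mathcal N$. Outside $\mathcal N$, apply it to $s$ times a fixed meromorphic function on $X\setminus\Sigma$ with divisor $\Delta$. This bounds the sequence on both sides of $\partial\mathcal N$. By Montel's theorem a subsequence tends to a nonzero element of $V_t$ in $\ker\varepsilon$, which is impossible.

Thus the functions $\rho^{1/2}\phi_ws_{w,v}$ are uniformly bounded and uniformly Lipschitz on $\Sigma$. Also $(1-|w|^2)\kappa^l(w,w)\to0$. By the spectral theorem, $Wk_wv$ is within $o(1)\|v\|$ of the space $\mathcal M_w=\bigoplus_j\mathbb Ck_w$. Both $\mathcal M_w$ and $Wk_w\mathbb C^n$ have dimension $n$, so the difference of their orthogonal projections tends to zero.

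On $\mathcal M_w$, the operator $\Lambda(\lambda+i\mu)$ acts as $\operatorname{diag}(\gamma_j(h_j(t)))$ up to $o(1)$, and $\Lambda(\lambda)$ acts as its real part up to $o(1)$. This identifies the eigenvalues of $\Phi(t)=\lim k_w^*T_\Phi k_w$. It also shows that $k_w^*B_0k_w\to0$. Hence $B_0=0$, and the range of $W$ reduces $\Lambda(\lambda)$. The range reduces $\Lambda(\mu)$ as well, because $\mu s_{w,v}-\lambda s_{w,Av}\in V_w$. So $T_\Phi$ is normal.

If the curve is nonsingular, polynomials are dense in $C(\Sigma)$. The functions $\phi_ws$, $s\in V_w$, have no common zero on $\Sigma$. Therefore the range of $W$ contains every $\Lambda(f)\kappa_w$ and equals $\mathcal H$. ∎

## 5. Recovering the data from the operator

In this section we reverse the construction. Let $X$ be a nonsingular projective curve of degree $n$, and let $T=T_\Phi$ be a normal operator with $n\times n$ symbol whose spectrum is an infinite subset of $X$.

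The polynomial $p$ of Theorem 6 must be the equation of $X$. So $X$ is admissible and $A$ has distinct eigenvalues $a_k$. After a constant unitary conjugation, $A=\operatorname{diag}(a_k)$. Choose the arcs $I_j\ni c_j$ so that $\Sigma$ contains the spectrum of $T$.

For $x=(\lambda,\mu)\in X^0$, let $Q_w(x)=\mu-\lambda A-\Gamma(w)^*$ and let $R_w(x)$ be its adjugate. The derivatives $p_\mu=\operatorname{tr}R_w$ and $p_\lambda=-\operatorname{tr}R_wA$ never vanish together, so $Q_w(x)$ has corank one. The spaces $\mathbb C^n/\operatorname{ran}Q_w(x)$ form a line bundle $\mathcal E_w$ on $X$, where we use $Q_w/\lambda$ at infinity. We regard vectors $v\in\mathbb C^n$ as sections of $\mathcal E_w$.

By (5), $(\mu-T_G)K_w-(\lambda-T_F)K_wA=K_wQ_w$. Hence for $x\in X^0\setminus\Sigma$ the system

$$(\lambda-T_F)u=K_wR_wv,\qquad(\mu-T_G)u=K_wAR_wv\tag{9}$$

has a unique solution. Near a given point $(\lambda_0,\mu_0)$, it is found by applying $\bar\lambda_0-T_F$ and $\bar\mu_0-T_G$ to the two equations, adding, and inverting the operator that multiplies $u$. So $u$ is holomorphic in $(x,\bar w)$, and $\|u\|\le C\|K_wv\|$ locally uniformly in $x$. Define the differential

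$$\beta_{z,w}(v,v')=(1-\bar wz)\langle u(z),v'\rangle\,\frac{d\lambda}{p_\mu}.$$

It is holomorphic on $X^0\setminus\Sigma$, since $d\lambda/p_\mu=-d\mu/p_\lambda$ has no zeros or poles on $X^0$.

**Lemma 10.** *(a) At $\infty_k$, $\beta_{z,w}(v,v')$ has at most a simple pole, with residue $-v_k\overline{v_k'}$. Also $\beta_{z,w}(v,v')^\#=\beta_{w,z}(v',v)$.*

*(b) At each $x\in X^0\setminus\Sigma$, $\beta_{z,w}$ is a nonzero sesquilinear pairing of the fibre of $\mathcal E_w$ at $x$ with the fibre of $\mathcal E_z$ at $\tau x$.*

*(c) $\beta_{z,w}(v,v')\,\beta_{0,0}(e,e')=\beta_{0,w}(v,e')\,\beta_{z,0}(e,v')$ for all $v,v',e,e'$.*

*(d) For $f$ holomorphic on $\overline{\mathcal N}$,*

$$\oint f\,\beta_{z,w}(v,v')=(1-\bar wz)\langle f(T)K_wv,K_zv'\rangle .$$

*Proof.* For large $|\lambda|$ put $M_{z,w}=(1-\bar wz)K_z^*(\lambda-T_F)^{-1}K_w$. By (5) and its adjoint,

$$M_{z,w}\,(\lambda A+\Gamma(w)^*)=(\lambda A+\Gamma(z))\,M_{z,w}.$$

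The matrix $\Pi_w(x)=R_w(x)/p_\mu$ is the spectral projection of $\lambda A+\Gamma(w)^*$ for the eigenvalue $\mu$. So

$$\beta_{z,w}(v,v')=\langle M_{z,w}\Pi_w(x)v,v'\rangle\,d\lambda=\langle M_{z,w}\Pi_w(x)v,\Pi_z(\tau x)v'\rangle\,d\lambda .\tag{10}$$

This proves (a), since identities near infinity persist on the connected set $X\setminus\Sigma$.

The form $\beta_{z,w}$ vanishes when $v\in\operatorname{ran}Q_w(x)$, and by symmetry when $v'\in\operatorname{ran}Q_z(\tau x)$. Suppose that $R_wv\ne0$ but $u(z)=0$. Write $u=\varphi u_1$, where $\varphi$ is the Blaschke factor at $z$. Apply $T_{\bar\varphi}$ to (9). Since $T_{\bar\varphi}T_FT_\varphi=T_F$, and likewise for $G$, uniqueness gives $u_1=\overline{\varphi(w)}u$. This contradicts $\|u_1\|=\|u\|\ne0$ and proves (b).

For large positive $\lambda$, the spectral factorization theorem [15] gives $\lambda-F=O^*O$ with $O^{\pm1}\in H^\infty_{n\times n}$. Then $M_{z,w}=O(z)^{-1}(O(w)^*)^{-1}$, so $M_{z,w}=M_{z,0}M_{0,0}^{-1}M_{0,w}$. Each factor maps eigenlines onto the corresponding eigenlines, and (c) follows from (10).

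For $f=\lambda^j$, (d) follows by taking residues at infinity, because the projections $\Pi_w(x)$ over a given $\lambda$ add up to $I$. Both sides of (d) respect the relation $\mu v=\lambda Av+\Gamma(w)^*v$, so (d) holds for all polynomials. The complement of $\overline{\mathcal N}$ is connected. By Runge's theorem for Riemann surfaces [2], $f$ is a uniform limit on $\overline{\mathcal N}$ of meromorphic functions with poles only at infinity. These are polynomials because $X^0$ is nonsingular. ∎

For local sections $e,e'$, we write $\beta(e,e')$ for the pairing of $e(x)$ with $e'(\tau x)$.

**Lemma 11.** *Every sequence in $D$ has a subsequence along which $\Gamma(w)$ converges and $\beta_{w,w}$ converges locally uniformly on $X^0\setminus\Sigma$ to a nowhere vanishing pairing on the limiting line bundle.*

*For almost every $t$, $\Phi(t)$ has exactly one eigenvalue $\gamma_j(h_j(t))$ on each branch. The radial limit $\beta_t$ of $\beta_{w,w}$ extends meromorphically to $X$, with simple poles at these eigenvalues and no other zeros or poles in $X^0$.*

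*Proof.* The family $\beta_{w,w}$ is locally bounded. Any limit of $\Gamma(w)$ gives the same determinant $p$, and hence a line bundle. Since $\oint\beta_{w,w}(v,v)=\|v\|^2$, no limit vanishes identically. Hurwitz's theorem now gives the first assertion.

For almost every $t$ we have $\|T_Fk_w-k_wF(t)\|\to0$ radially, and likewise for $G$. So the eigenvalues of $\Phi(t)$ lie in the spectrum of $T$. By (10) and Vitali's theorem, $\beta_t$ is the differential obtained from (9) with $F(t),G(t),I$ in place of $T_F,T_G,K_w$, omitting the factor $1-\bar wz$. It is meromorphic on $X$, and on $X^0$ it is finite and nonzero away from the eigenvalues. Passing to the limit in Lemma 10(d) shows that it has a simple pole at each eigenvalue.

At the other points of a branch, $\beta_t/dy$ is a Hermitian form of rank one, so it has a sign. The residues at infinity show that the signs at the two ends are opposite. Each of the $n$ branches therefore contains an eigenvalue, and this accounts for all of them. ∎

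Holomorphic line bundles over the product of a disk with a disk or an annulus are trivial. So we can choose zero-free sections $e_w$ of $\mathcal E_w$ near $\overline{\mathcal N}$, holomorphic in $(\bar w,x)$. Put $b_{z,w}=\beta_{z,w}(e_w,e_z)/dy$.

**Lemma 12.** *There are measurable sets $E_l$ such that, with $\phi_w$ formed from these sets and the $h_j$ of Lemma 11, the function*

$$\beta_{z,w}(e_w,e_z)\,\phi_w\phi_z^\#/\nu\tag{11}$$

*extends holomorphically and without zeros across $\Sigma$. It is positive on $\Sigma$ when $z=w$.*

*Proof.* By Cauchy's formula and Laurent expansion, a holomorphic differential $\eta$ on $\overline{\mathcal N}\setminus\Sigma$ extends across $\Sigma$ if and only if $\oint f\eta=0$ for all $f$ holomorphic on $\overline{\mathcal N}$. For such $f$, consider

$$\Xi(w)=\oint f\,d\log b_{w,w}.$$

This number does not depend on the choice of $e_w$. By Lemma 10(c), $b_{w,w}=b_{0,w}b_{w,0}/b_{0,0}$, so $\Xi$ is harmonic.

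Along a subsequence as in Lemma 11, compute $\Xi$ with a fixed $\mathbb C^n$-valued holomorphic function representing a zero-free section of the limiting bundle on $\overline{\mathcal N}$. This shows that $\Xi$ converges along the subsequence. Hence $\Xi$ is bounded, and its radial limits are $-\sum_jf(\gamma_j(h_j(t)))$. So $\Xi$ is the Poisson integral of this function.

Near $I_j$, the differential $d\log(y\phi_w\phi_w^\#)$ is the Poisson integral of $dy/(y-h_j)$. Thus $d\log(b_{w,w}\,y\phi_w\phi_w^\#)$ extends across $I_j$, and so does (11) for $z=w$, without zeros. It is real on $I_j$. It is positive because $\beta_{w,w}/dy$ keeps a positive sign from the right endpoint of $I_j$ to infinity.

Near an oval, we find instead that $d\log b_{w,w}$ extends. The restrictions of $b_{w,w}$ to the two sides therefore continue across the oval without zeros. They have a constant ratio and are complex conjugates on the oval. So their values there are $e^{\mp i\pi\xi(w)}|b_{w,w}|$, where $\xi(w)$ is real, defined modulo $2$, and independent of $e_w$. By Lemma 10(d), the spectral measure of $k_wv$ on the oval is

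$$\pi^{-1}\sin(\pi\xi(w))\,|v/e_w|^2\,|b_{w,w}|\,dy .$$

This measure is nonnegative, so we can take $0\le\xi(w)\le1$. By Cauchy's theorem,

$$-\pi\xi(w)\equiv\operatorname{Im}\int\log b_{w,w}\,dy\pmod{2\pi},$$

where the integral runs along the upper edge of the annulus in the direction of increasing $\operatorname{Re}y$. Hence $\xi$ is harmonic. Its radial limits are $0$ or $1$, because $\beta_t$ is holomorphic and nonzero on the annulus and Hermitian on the oval. So $\xi$ is the Poisson integral of some $1_{E_l}$, and $\pi\xi=2\operatorname{Re}\theta_l$. This proves the lemma for $z=w$.

Finally, the contour integrals that test the extendability of (11) and of its reciprocal are holomorphic in $(z,\bar w)$. They vanish for $z=w$, and therefore identically. ∎

**Proposition 13.** *Up to conjugation by a constant unitary matrix, $T=T(h,E,\Delta)$ for some $h$, $E$ and balanced $\Delta$. The functions $h_j$, the sets $E_l$ modulo null sets, and the class of $\Delta$ are unique.*

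*Proof.* Take $h$ and $E$ from Lemmas 11 and 12. Choose a meromorphic section $e$ of $\mathcal E_0$ over $X\setminus\Sigma$ such that $e/(\phi_0e_0)$ extends holomorphically and without zeros across $\Sigma$, and such that $\Delta=\operatorname{div}e$ misses $X_{\mathbb R}$. This is possible because $e$ is to be a meromorphic section of a line bundle on $X$, and every divisor class has a representative disjoint from $X_{\mathbb R}$.

By Lemmas 10 and 12, $\omega=\beta_{0,0}(e,e)$ makes $\Delta$ balanced, and $s_{w,v}=\beta_{0,w}(v,e)/\omega$ belongs to $V_w$. Lemma 10(c) gives

$$s_{w,v}\,s_{z,v'}^\#\,\omega=\beta_{z,w}(v,v').\tag{12}$$

Comparing residues at infinity, we get $\varepsilon s_{w,v}=Uv$ for a constant diagonal unitary $U$. Then (8) and Lemma 10(d) give $T=U^*T(h,E,\Delta)U$.

For uniqueness, take any representation $T=U^*T(h,E,\Delta)U$ and put $s_{w,v}=\varepsilon^{-1}Uv$. We show that (12) holds again. The spectrum is infinite, so some $h_j$ or $1_{E_l}$ is nonconstant. A nonscalar self-adjoint Toeplitz operator on $H^2$ has no eigenvalues [14], so the spectral measure of $\kappa_w$ has infinite support. Relation (5) says that $\Lambda(\rho^{1/2}\phi_ws)\kappa_w=0$ for

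$$s=\mu s_{w,v}-\lambda s_{w,Av}-s_{w,\Gamma(w)^*v}.$$

Hence $s=0$. That is, $v\mapsto s_{w,v}(x)$ vanishes on $\operatorname{ran}Q_w(x)$. By (8) with $f=\lambda^j$, the sum of the left side of (12) over the $n$ points above a large $\lambda$ is $\langle M_{z,w}v,v'\rangle\,d\lambda$. Replacing $v$ by $\Pi_w(x)v$ isolates the term at $x$, and (10) gives (12).

The eigenvalues of $\Phi$ determine $h$. By (12), the argument of $\beta_{w,w}/dy$ on the upper side of $O_l$ is $-2\operatorname{Re}\theta_l(w)$, which determines $E_l$. For two representations, (12) shows that $\tilde s_{w,v}/s_{w,v}$ is independent of $v$. This ratio is meromorphic on $X$, and by the last assertion of Lemma 8 its divisor is $\Delta-\tilde\Delta$. ∎

## 6. Normal and essentially normal operators

We now combine Sections 3, 4 and 5, beginning with the curves that occur.

**Theorem 14.** *Let $X$ be an irreducible plane curve of degree $d$. The following are equivalent.*

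*(1) $X$ contains infinitely many points of the spectrum of some normal $T_\Phi$ with $\Phi\in L^\infty_{n\times n}$.*

*(2) $X$ is admissible and $d\le n$.*

*Proof.* If (1) holds, then $X$ is a component of the curve in Theorem 6. If (2) holds, apply Proposition 9 with a function $h_1$ whose essential range is a nondegenerate interval, and add a zero block of size $n-d$. As in the proof of Lemma 11, the spectrum contains the eigenvalues of $\Phi(t)$ for almost every $t$. ∎

**Theorem 15.** *Let $X$ be a nonsingular admissible projective curve of degree $n$, with branches $\gamma_1,\dots,\gamma_n$ and ovals $O_1,\dots,O_m$. Let $\mathcal T$ be the torus of Lemma 7, of dimension $(n-1)(n-2)/2$. Then $(h,E,[\Delta])\mapsto T(h,E,\Delta)$ is a bijection between the following two sets.*

*(1) Triples consisting of real functions $h_1,\dots,h_n\in L^\infty$, measurable sets $E_1,\dots,E_m\subset\partial D$ modulo null sets, and a point $[\Delta]\in\mathcal T$, where not all of the $h_j$ and $1_{E_l}$ are constant.*

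*(2) Normal operators $T_\Phi$, $\Phi\in L^\infty_{n\times n}$, whose spectrum is an infinite subset of $X$, modulo conjugation by constant unitary matrices.*

*The eigenvalues of $\Phi(t)$ are $\gamma_j(h_j(t))$, and $T_\Phi$ is unitarily equivalent to*

$$\bigoplus_{j=1}^n\gamma_j(T_{h_j})\ \oplus\ \bigoplus_{l=1}^mN_l^{(d(E_l))},$$

*where $N_l$ is multiplication by $\lambda+i\mu$ on $L^2(O_l)$ and the superscript is the number of copies.*

*Proof.* Proposition 9 gives the eigenvalues and the unitary equivalence. The latter shows that the spectrum is infinite exactly when the data are nonconstant. Proposition 13 gives bijectivity. ∎

For nonconstant real $h$, the operator $T_h$ is absolutely continuous, with spectrum $[\operatorname{ess\,inf}h,\operatorname{ess\,sup}h]$; see [14], where its multiplicity is also computed. We obtain at once the following.

**Corollary 16.** *The operators in Theorem 15 have no singular continuous spectrum with respect to arc length. The spectrum consists of one compact arc or point on each branch, together with the ovals for which $0<\sigma(E_l)<1$. Every infinite set of this form occurs.*

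For example, the cubic $\lambda\mu(1-\lambda-\mu)=c$, $0<c<1/27$, is nonsingular and admissible and has one oval. Take the $h_j$ constant and let $E_1$ be a half circle. The result is a $3\times3$ symbol with three constant eigenvalues whose Toeplitz operator is normal and has the whole oval in its spectrum.

We close with compact self-commutators. The *support set* of a point $\chi$ of the maximal ideal space of $H^\infty+C$ is the support $\mathcal S$ of its representing measure $m_\chi$ on the maximal ideal space of $L^\infty$. For $n=1$ the next result is due to Gorkin and Zheng [7].

**Theorem 17.** *Let $\Phi=F+iG\in L^\infty_{n\times n}$ and let $T_\Phi$ be essentially normal. For every support set $\mathcal S$ there is a real polynomial $p$ of degree $n$, with only admissible components, such that $p(F,G)=0$ on $\mathcal S$.*

*Proof.* Put

$$Y=\begin{bmatrix}F\\ G\end{bmatrix},\qquad J=\begin{bmatrix}0&I\\-I&0\end{bmatrix}.$$

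Let $C(z)$ be the Poisson integral at $z$ of $(Y_--Y_-(z))(Y_--Y_-(z))^*$. It is bounded in $z$. For Hermitian $F$ and $G$, the criterion of Gu and Zheng [9, Theorem 12] says that $FG=GF$ and that $C(z)^{1/2}JC(z)^{1/2}\to0$ as $|z|\to1$.

Choose a net $z\to\chi$ along which $C(z)$ converges to a matrix $C$. The range of $C$ satisfies the hypothesis of Lemma 4, so after a rotation it lies in the graph of a Hermitian matrix $A$. It follows that $\|(I-P)(fk_z)\|\to0$ along the net, for each entry $f$ of $\Gamma=G-AF$. By [7], the condition $\liminf_{z\to\chi}\|(I-P)(fk_z)\|=0$ is equivalent to $f|_{\mathcal S}\in H^\infty|_{\mathcal S}$.

By Lemma 5, each coefficient of $\det(\mu-\lambda A-\Gamma)$ is real, and we have just seen that it agrees on $\mathcal S$ with some $f\in H^\infty$. Since $\int(f-\chi(f))^2\,dm_\chi=0$, it is constant on $\mathcal S$. Applying Lemma 5 at each point of $\mathcal S$ finishes the proof. ∎
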